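\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Neg}{neg}
\DeclareMathOperator{\Pos}{pos}
\DeclareMathOperator{\nz}{nz}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

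\title{Stanley--Reisner presentations of Chow rings of T-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14C15, 14L30, 14M25, 53D20, 55N91}

\begin{document}

\begin{abstract}
We extend the theorem of Jurkiewicz and Danilov from toric varieties to torus actions of any complexity. In characteristic zero, the integral Chow ring of a smooth T-variety of complexity $c$ is generated by invariant subvarieties of codimension at most $c+1$. Its relations are generated by Stanley--Reisner monomials and by relations of degree at most $2c+1$. For projective varieties this holds in any characteristic. We also prove the corresponding theorem for the cohomology of compact Hamiltonian T-manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chow ring $A^*(X)$ of a smooth toric variety has a very simple presentation, due to Jurkiewicz \cite{Jur} and Danilov \cite{Dan} in the complete case. The generators are the invariant prime divisors. The relations are of two kinds: linear ones, and the \emph{Stanley--Reisner monomials}, which say that divisors without a common point have product zero. However large the dimension of $X$ is, the ring is determined by its part of degree one and by the knowledge of which divisors meet.

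A T-variety is a normal variety $X$ on which an algebraic torus $T$ acts effectively, and the number $c=\dim X-\dim T$ is called its complexity. The toric case is $c=0$. A guiding problem in the subject is to carry the toric dictionary over to positive complexity, see the survey \cite{AIPSV}. In this article we do so for the Jurkiewicz--Danilov theorem.

We first recall what is known. In any complexity, the Chow \emph{groups} are generated by invariant subvarieties, with relations given by eigenfunctions \cite{FMSS}, \cite{Bri}. For complete rational T-varieties of complexity one, N{\o}dland \cite{Nod} made this combinatorial. Botero \cite{Bot} introduced the dual notion of generalized Minkowski weights and described, in the contraction-free case, their product with a Cartier divisor. As for the \emph{ring}, Laface, Liendo and Moraga \cite[Theorem 4]{LLM} gave a Stanley--Reisner presentation of $A^*(X)_\Q$ when $X$ is projective, rational, $\Q$-factorial, contraction-free and of complexity one. They also pointed out the obstacle to going further: without the contraction-free hypothesis, divisors do not generate. One is thus led to ask which classes take the place of the divisors, and which relations take the place of the linear ones.

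To state the answer, let $X$ be a smooth T-variety of complexity $c$ over an algebraically closed field. We assume that the field has characteristic zero or that $X$ is projective. On a smooth toric variety, every orbit closure is an intersection of invariant divisors. Our first result is the general form of this fact.

\begin{theorem}[Theorem \ref{th:factor}]\label{th:intro1}
Every invariant subvariety $V\subsetneq X$ is an intersection $V=V_1\cap\dots\cap V_m$ of invariant subvarieties of codimension at most $c+1$, such that $[V]=[V_1]\cdots[V_m]$.
\end{theorem}

Let $\cV(X)$ be the set of invariant subvarieties $V$ with $1\le\codim V\le c+1$. For each of them we take a variable $x_V$ of degree $\codim V$. We call $x_{V_1}\cdots x_{V_m}$ a \emph{Stanley--Reisner monomial} if $V_1\cap\dots\cap V_m=\emptyset$. The following is our main result.

\begin{theorem}[Theorem \ref{th:chow}]\label{th:intro2}
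The ring homomorphism
\[
\Z[x_V : V\in\cV(X)]\longrightarrow A^*(X),\qquad x_V\longmapsto [V],
\]
is surjective. Its kernel is generated by the Stanley--Reisner monomials and by the elements of the kernel of degree at most $2c+1$. The same holds for the equivariant Chow ring $A^*_T(X)$ as an algebra over $A_T^*(\mathrm{pt})$.
\end{theorem}

For $c=0$ this is exactly the Jurkiewicz--Danilov theorem. In general, $A^*(X)$ is determined by its part of degree at most $2c+1$, the classes of the members of $\cV(X)$, and the knowledge of which of these subvarieties meet.

A few remarks on the statement are in order. Neither bound depends on $\dim X$. We do not ask $X$ to be rational or contraction-free, the fixed points need not be isolated, and torsion is allowed. In characteristic zero $X$ need be neither complete nor quasi-projective, and with rational coefficients one may allow certain quotient singularities, among them those in \cite{LLM} and \cite{Bot} (Corollary \ref{cor:quot} and Remark \ref{rem:quot}). The part of low degree cannot be combinatorial in general, since $X$ may be the product of a toric variety with any smooth variety of dimension $c$. The bound $c+1$ is optimal for all $c$. The bound $2c+1$ is optimal for $c\le1$. For $c\ge 2$ it cannot be lowered below $c+2$, and we do not know its best value (Example \ref{exa:quadric}).

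The proof only uses formal properties of the Bia{\l}ynicki-Birula decompositions of $X$. These have counterparts in the Morse theory of a moment map, and we obtain a symplectic version at the same time.

\begin{theorem}[Theorem \ref{th:ham}]\label{th:intro3}
Let $X$ be a compact connected symplectic manifold of dimension $2(n+c)$ with an effective Hamiltonian action of a compact torus $K$ of dimension $n$. Then $H^*_K(X;\Q)$ and $H^*(X;\Q)$ have presentations with generators of degree at most $2c+2$, in which every relation is a Stanley--Reisner monomial or has degree at most $4c+2$. If the fixed point set has torsion-free cohomology, this holds over $\Z$.
\end{theorem}

Here a Stanley--Reisner monomial is a product of equivariant generators such that, on every fixed component, one of the factors vanishes. As an application, the Betti numbers of a smooth complex projective T-variety are bounded explicitly by those of degree at most $2c+2$ (Corollary \ref{cor:betti}).

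Equivariant Chow and cohomology rings are often described by localization, as subrings of the corresponding ring of the fixed locus \cite{GKM}, \cite{Bri}, \cite{TW1}. On the topological side, presentations by generators and relations were found by Holm and Kessler \cite{HK} for Hamiltonian circle actions in dimension four, and by Ayzenberg, Masuda and Solomadin \cite{AMS} and Goertsches and Solomadin \cite{GS} for classes of GKM manifolds in which any four weights at a fixed point are independent. To our knowledge, bounds depending only on the complexity were not known, either for the generators or for the relations.

We briefly explain the method. At a fixed point there are $n+c$ tangent weights, and they span a space of dimension $n=\dim T$. Hence there are many one-parameter subgroups which move at most $c+1$ tangent directions. The closures of their attracting cells are the factors which we split off. To find the relations, we filter the ring by the half-spaces in which classes are supported. Such ideals appear in the work of Tolman and Weitsman on symplectic quotients \cite{TW2}; what matters here is that they are multiplicative. This reduces the problem to a single fixed component. There it becomes the connectivity of a graph of factorizations, much as in the study of generators of toric ideals \cite{DS}.

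\subsection{Outline of the paper}
Section \ref{sec:prel} collects the facts which we need on equivariant Chow groups and attracting cells. In Section \ref{sec:sub} we factor invariant subvarieties and prove Theorem \ref{th:intro1}.

In Section \ref{sec:morse} we define Morse algebras, and we show that the equivariant Chow ring of a smooth projective T-variety and the equivariant cohomology of a Hamiltonian manifold are examples. In Section \ref{sec:rel}, the core of the article, we find a presentation for any Morse algebra.

Theorems \ref{th:intro2} and \ref{th:intro3} are deduced in Section \ref{sec:main}. In Section \ref{sec:betti} we bound Betti numbers and test our bounds on quadrics.

\medskip
\noindent\textbf{Conventions:} The ground field is algebraically closed. Varieties are integral and separated, and subvarieties are closed. Invariant means invariant under $T$.

\section{Preliminaries on T-varieties}\label{sec:prel}

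Let $T$ be a torus of dimension $n$, with character lattice $M$ and lattice of one-parameter subgroups $N$. We put $S=\Sym(M)=A_T^*(\mathrm{pt})$, with $M$ in degree one, and we write $S_+$ for the ideal generated by $M$.

\subsection{Equivariant Chow groups}
We use the equivariant Chow groups of Edidin and Graham \cite{EG}. They are the Chow groups of mixed spaces, so the localization sequence and the refined products of \cite{Ful} are available. The following is \cite[Theorem 2.1 and Corollary 2.3]{Bri}.

\begin{theorem}\label{th:brion}
For a scheme $Z$ of finite type with an action of $T$, the $S$-module $A_*^T(Z)$ is generated by the classes of invariant subvarieties, and $A^T_*(Z)/S_+A_*^T(Z)=A_*(Z)$.
\end{theorem}

If $T$ acts trivially on $F$, then $A_*^T(F)=S\otimes A_*(F)$. Let $X$ be smooth. A class in $A_T^*(X)$ \emph{comes from} a closed invariant subset $Z$ if it is in the image of $A^T_*(Z)$. The product of classes coming from $Z$ and $Z'$ comes from $Z\cap Z'$. If the intersection of two invariant subvarieties is irreducible, and both are smooth and transverse at a general point of it, then its class is the product of their classes.

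\subsection{Attracting cells}\label{sec:cells}
Let $X$ be a smooth projective T-variety. By \cite{Sum} we may fix an equivariant embedding of $X$ in the space $\PP(W)$ of lines of a representation $W=\bigoplus_{m\in M}W_m$. For $\xi\in N$ we write $W_{\xi=h}$, $W_{\xi\ge h}$, and so on, for the sum of the $W_m$ such that $\langle m,\xi\rangle$ satisfies the given condition. The \emph{$\xi$-limit} of a point $x$ is $\lim_{\tau\to0}\xi(\tau)x$. It is obtained by keeping, among the non-zero components of $x$, those for which $\langle m,\xi\rangle$ is smallest.

A connected component $G$ of the fixed locus $X^\xi$ lies in $\PP(W_{\xi=h})$ for a unique $h$, which we call its \emph{level}. The \emph{cell} $C_\xi(G)$ is the set of points with $\xi$-limit in $G$. We recall the theorem of Bia{\l}ynicki-Birula \cite{BB}, see also \cite{Bro}.

\begin{theorem}\label{th:bb}
The component $G$ is smooth, and $C_\xi(G)$ is smooth, invariant and locally closed. The limit map $\pi_\xi\colon C_\xi(G)\to G$ is equivariant and is a locally trivial fibration in affine spaces. At a point of $G$, the tangent spaces of $G$ and of $C_\xi(G)$ are the parts of the tangent space of $X$ where $\xi$ has weight zero and non-negative weights, respectively.
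\end{theorem}

We will also use that a one-parameter subgroup acts trivially on a smooth variety as soon as it acts trivially on the tangent space at a fixed point.

\begin{lemma}\label{lem:closure}
If $G$ has level $h$, then $\overline{C_\xi(G)}\subseteq\PP(W_{\xi\ge h})$ and $\overline{C_\xi(G)}\setminus C_\xi(G)\subseteq\PP(W_{\xi>h})$.
\end{lemma}
\begin{proof}
The first inclusion is clear. On $\PP(W_{\xi\ge h})\setminus\PP(W_{\xi>h})$ the limit map is the linear projection to $\PP(W_{\xi=h})$. Since this map is continuous and $G$ is closed, the second inclusion follows.
\end{proof}

\begin{notation}
For an invariant subvariety $V\subseteq G$ we denote by $V^{[\xi]}$ the closure of $\pi_\xi^{-1}(V)$ in $X$. It is an invariant subvariety. In particular $G^{[\xi]}=\overline{C_\xi(G)}$.
\end{notation}

The next lemma is a standard construction. We use it to remove the projectivity assumption without changing the complexity.

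\begin{lemma}\label{lem:torsor}
Let $X$ be a smooth T-variety of complexity $c$ in characteristic zero. There are a torus $H$ and a $T$-equivariant principal $H$-bundle $U\to X$ such that $U$ is an invariant open subset of a smooth projective $(T\times H)$-variety $\overline U$ of complexity $c$.
\end{lemma}
\begin{proof}
By \cite{Sum}, $X$ is covered by non-empty invariant affine open subsets $X_1,\dots,X_r$. The complement of $X_i$ is an invariant Cartier divisor $D_i$. Let $U$ be the principal $\mathbb G_m^r$-bundle associated with the linearized line bundles $\mathcal O(D_i)$. The canonical section of $\mathcal O(D_i)$ becomes a function on $U$, whose non-vanishing locus is the preimage of $X_i$. These loci are affine and cover $U$, so $U$ is quasi-affine. Therefore $U$ embeds equivariantly in a representation of $T\times H$, where $H=\mathbb G_m^r$. We take its projective closure and resolve the singularities equivariantly, without changing $U$ \cite[Chapter 3]{Kol}.
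\end{proof}

In this situation $A^*_{T\times H}(U)=A_T^*(X)$. Taking preimages identifies the invariant subvarieties of $X$ with the $(T\times H)$-invariant subvarieties of $U$, and it preserves classes, codimensions and intersections.

\section{Subvarieties of smooth T-varieties}\label{sec:sub}

Let $X$ be a smooth T-variety of dimension $n+c$. We assume that $X$ is projective or that the characteristic is zero. The factorization of subvarieties rests on the following observation.

\begin{lemma}\label{lem:two}
Suppose that $X$ is projective. Let $\rho\in N$, let $G$ be a component of $X^\rho$, and let $V\subseteq G$ be an invariant subvariety. Then $V^{[-\rho]}\cap G^{[\rho]}=V$, and the two varieties are smooth and transverse at a general point of $V$. In particular
\[
[V]=[V^{[-\rho]}]\cdot[G^{[\rho]}]\quad\text{in }A^*_T(X).
\]
\end{lemma}
\begin{proof}
Let $h$ be the level of $G$. By Lemma \ref{lem:closure}, a point $x$ of the intersection lies in $\PP(W_{\rho\le h})\cap\PP(W_{\rho\ge h})=\PP(W_{\rho=h})$, and hence in the cell $C_{-\rho}(G)$. As $\pi_{-\rho}^{-1}(V)$ is closed in this cell and $x$ is its own limit, we get $x\in V$.

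At a smooth point of $V$, the tangent space of $G^{[\rho]}$ is the sum of the non-negative weight spaces of $\rho$. The tangent space of $V^{[-\rho]}$ is the sum of the tangent space of $V$ and the negative weight spaces. These two subspaces are transverse.
\end{proof}

\begin{theorem}\label{th:factor}
For every invariant subvariety $V\subsetneq X$ there are $V_1,\dots,V_m\in\cV(X)$ such that $V=V_1\cap\dots\cap V_m$ as sets and $[V]=[V_1]\cdots[V_m]$ in $A_T^*(X)$.
\end{theorem}
\begin{proof}
Suppose first that $X$ is projective. We use induction on $\codim V$. There is nothing to prove if $\codim V\le c$, so let $\codim V>c$. Let $T_V$ be the largest subtorus acting trivially on $V$, and let $r$ be its dimension. A general orbit in $V$ has dimension $n-r$. Hence $\codim V\le r+c$, and in particular $r\ge1$.

At a smooth point of $V$, the torus $T_V$ has at most $r+c$ non-zero weights on the tangent space of $X$, counted with multiplicity. They span the rational character space of $T_V$, because the action is effective. Choose $r-1$ independent ones, and a non-trivial one-parameter subgroup $\rho$ of $T_V$ on which these vanish. Then $\rho$ has at least one and at most $c+1$ non-zero weights. Replacing $\rho$ by $-\rho$ if necessary, we may assume that one of them is negative.

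Let $G$ be the component of $X^\rho$ containing $V$. Then $1\le\codim G^{[\rho]}\le c+1$. By Lemma \ref{lem:two} it remains to factor $V^{[-\rho]}$. This is either $X$ or a proper subvariety of smaller codimension than $V$.

In the general case we use Lemma \ref{lem:torsor}. We factor the closure in $\overline U$ of the preimage of $V$. All factors meet $U$, and their restrictions to $U$ descend to $X$.
\end{proof}

The generators of the top codimension $c+1$ are rather special.

\begin{cor}\label{cor:gen}
If $X$ is projective, then $A^*(X)$ is generated by the invariant subvarieties of codimension at most $c$ and the smooth orbit closures of codimension $c+1$. If moreover $X$ is not rational, then $A^*(X)$ is generated in degrees at most $c$.
\end{cor}
\begin{proof}
In the proof above, a factor of codimension $c+1$ occurs only if $\rho$ has $c+1$ negative weights and no positive one. Then $G^{[\rho]}=G$ is smooth of dimension $n-1$. The subtorus acting trivially on $G$ lies in $T_V$ and is annihilated by $r-1$ independent characters of $T_V$, so it has dimension one. Thus $G$ has a dense orbit. The cell $C_{-\rho}(G)$ is open in $X$, so $X$ is birational to $G\times\mathbb A^{c+1}$ and is rational. We conclude by Theorem \ref{th:brion}.
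\end{proof}

\section{Chow rings and Morse algebras}\label{sec:morse}

In this section we isolate the properties of $A_T^*(X)$ from which the relations will be derived. Let $\Lambda$ be $\Z$ or $\Q$. Here and in Section \ref{sec:rel} we write $S$ for $\Sym(M)\otimes\Lambda$. In order to include singular cohomology, we allow degrees in $\frac12\Z_{\ge0}$. Graded-commutative means that $ab=(-1)^{4\deg a\deg b}ba$, so elements of integer degree are central.

\begin{Def}
\emph{Fixed point data of complexity $c$} consist of a finite set $\cF$ and, for every $F\in\cF$,
\begin{itemize}
\item a point $\Phi(F)\in M_\R$ and integers $e_F,f_F\ge0$ with $e_F+f_F=c$,
\item a family $\Omega_F$ of $n+e_F$ non-zero elements of $M$ which span $M_\R$,
\item a graded $\Lambda$-module $A_F$ concentrated in degrees between $0$ and $f_F$.
\end{itemize}
Repeated members of $\Omega_F$ are regarded as distinct. We also fix a finite set of linear hyperplanes in $N_\R$ which contains $w^\perp$ for all $w\in\Omega_F$, and $(\Phi(F)-\Phi(F'))^\perp$ whenever $\Phi(F)\ne\Phi(F')$. Vectors outside these hyperplanes are called \emph{generic}, and they form the \emph{chambers}.
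\end{Def}

\begin{notation}\label{not:main}
For $\xi\in N_\R$ we let $\Neg_F(\xi)$, $\Pos_F(\xi)$ and $\nz_F(\xi)$ be the sets of $w\in\Omega_F$ for which $\langle w,\xi\rangle$ is negative, positive and non-zero, respectively. We drop the index $F$ when it is clear. We call $\rho\in N$ \emph{short} at $F$ if
\[
\Neg(\rho)\neq\emptyset\quad\text{and}\quad|\nz(\rho)|\le e_F+1 .
\]
If $\xi$ is generic, then $\xi-s\rho$ lies in a fixed chamber for all large $s$. We write $\xi-\infty\rho$ for this chamber, or for any vector in it. It depends only on $\rho$ and on the chamber of $\xi$, and
\begin{equation}\label{eq:neg}
\Neg(\xi-\infty\rho)=\bigl(\Neg(\xi)\setminus\nz(\rho)\bigr)\cup\Pos(\rho).
\end{equation}

For an affine function $\ell$ on $M_\R$ we put $\ell(F)=\ell(\Phi(F))$, and we write $\{\ell\ge0\}$, $\{\ell>0\}$ for the corresponding subsets of $\cF$. We set
\[
\ell_{F,\xi}=\langle\,\cdot-\Phi(F),\xi\rangle,\qquad \Gamma^\circ(F,\xi)=\{\ell_{F,\xi}>0\},\qquad\Gamma(F,\xi)=\Gamma^\circ(F,\xi)\cup\{F\}.
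\]
A subset $\Gamma\subseteq\cF$ is \emph{$\xi$-upper} if it contains $\Gamma(F,\xi)$ for all $F\in\Gamma$.
\end{notation}

We record three facts for later use. First, for all $\xi,\mu\in N_\R$,
\begin{equation}\label{eq:add}
\Gamma(F,\xi)\cap\{\ell_{F,\mu}\ge0\}\subseteq\Gamma(F,\xi+\mu),
\end{equation}
and the same holds for $\Gamma^\circ$. Second, $\{\ell\ge0\}$ is $\zeta$-upper for every generic $\zeta$ close enough to the linear part of $\ell$. Third, every subset of $\Omega_F$ with at least $e_F+1$ elements contains $\nz(\rho)$ for some short $\rho$. Indeed, the complement of a subset with $e_F+1$ elements has only $n-1$ elements, so it is annihilated by some $\rho\neq0$, and one of $\pm\rho$ is short.

\begin{Def}\label{def:morse}
A \emph{Morse algebra of complexity $c$} is a graded-commutative $S$-algebra $R$, together with fixed point data of complexity $c$ and the following structure.
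\begin{enumerate}
\item[(M1)] For $\Gamma\subseteq\cF$ there is a homogeneous ideal $R_\Gamma$, increasing with $\Gamma$, such that $R_\emptyset=0$, $R_\cF=R$ and $R_\Gamma R_{\Gamma'}\subseteq R_{\Gamma\cap\Gamma'}$. We put $I(\ell)=R_{\{\ell\ge0\}}$.
\item[(M2)] For $F\in\cF$ and generic $\xi$ there is an $S$-linear map
\[
\theta_{F,\xi}\colon S\otimes_\Lambda A_F\longrightarrow R_{\Gamma(F,\xi)}
\]
which raises degrees by $|\Neg(\xi)|$ and depends only on the chamber of $\xi$. For every $\xi$-upper set $\Gamma$, the sum of these maps is a bijection $\bigoplus_{F\in\Gamma}S\otimes A_F\to R_\Gamma$.
\item[(M3)] For $\rho$ short at $F$ there is an element $y_{F,\rho}\in I(\ell_{F,\rho})$ of degree $|\Neg(\rho)|$ such that, for all $\alpha\in A_F$ and all generic $\xi$ with $\nz(\rho)\subseteq\Neg(\xi)$,
\[
\theta_{F,\xi}(\alpha)\equiv\theta_{F,\xi-\infty\rho}(\alpha)\,y_{F,\rho}\mod R_{\Gamma^\circ(F,\xi)} .
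\]
\end{enumerate}
\end{Def}

\subsection{The equivariant Chow ring of a projective T-variety}
Let $X\subseteq\PP(W)$ be a smooth projective T-variety of complexity $c$, and let $\Lambda=\Z$. We let $\cF$ be the set of components of $X^T$. For $F\in\cF$ we let $\Phi(F)$ be the character $m$ with $F\subseteq\PP(W_m)$, and $\Omega_F$ the family of weights of the normal bundle. We put $f_F=\dim F$ and $A_F=A^*(F)$. The hyperplanes are the $(m-m')^\perp$, for distinct weights $m,m'$ of $W$. Every chamber contains points $\xi$ of $N$. For these we have $X^\xi=X^T$, and $\xi$-limits depend only on the chamber.

For a closed invariant subset $Z$, let $\Gamma_Z$ be the set of $F\in\cF$ which meet $Z$. By Borel's fixed point theorem, $\Gamma_Z$ is empty only if $Z$ is. We let $R_\Gamma\subseteq A_T^*(X)$ be the $S$-span of the classes of the invariant subvarieties $V$ with $\Gamma_V\subseteq\Gamma$.

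\begin{prop}\label{prop:chow}
With these data, $R=A_T^*(X)$ is a Morse algebra of complexity $c$.
\end{prop}

Property (M2) is an equivariant form of a well-known decomposition, see \cite[Section 3]{Bri} and \cite{Bro}. We include its proof because we need it with supports and with integer coefficients.

\begin{proof}
By Theorem \ref{th:brion}, a class coming from $Z$ lies in $R_{\Gamma_Z}$. This gives (M1).

For (M2), let $\xi\in N$ be generic and put $C=C_\xi(F)$. By Lemma \ref{lem:closure} we have $\Gamma_{\overline C}\subseteq\Gamma(F,\xi)$ and $\Gamma_{\overline C\setminus C}\subseteq\Gamma^\circ(F,\xi)$. Let $\Delta$ be the closure of the graph of $\pi_\xi$ in $X\times F$, with projections $p\colon\Delta\to X$ and $q\colon\Delta\to F$. We define
\[
\theta_{F,\xi}(\beta)=p_*(q^*\beta\cap[\Delta]).
\]
The map $p$ is an isomorphism over $C$. Hence $\theta_{F,\xi}(\beta)$ is the image of a class on $\overline C$ which restricts to $\pi_\xi^*\beta$ on $C$. By the localization sequence, for a subvariety $Z\subseteq F$ we get
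\begin{equation}\label{eq:theta}
\theta_{F,\xi}([Z])\equiv[Z^{[\xi]}]\mod R_{\Gamma^\circ(F,\xi)}.
\end{equation}

Let $\Gamma=\{F_1,\dots,F_r\}$ be $\xi$-upper, numbered by decreasing level, and let $X_i$ be the union of the cells of $F_1,\dots,F_i$. The sets $X_i$ are closed by Lemma \ref{lem:closure}. Every invariant subvariety $V$ with $\Gamma_V\subseteq\Gamma$ lies in $X_r$, because it contains the limits of its points. Pullback along a fibration in affine spaces is surjective \cite[Proposition 1.9]{Ful}. The localization sequences for $X_{i-1}\subseteq X_i$ now show that the images of the maps $\theta_{F_i,\xi}$ span $R_\Gamma$.

To prove injectivity, let $\Delta',p',q'$ be defined as above for $-\xi$, and put
\[
\psi_F\colon R\longrightarrow S\otimes A_F,\qquad\psi_F(a)=q'_*(p'^*a\cap[\Delta']).
\]
If $\Gamma_V$ is disjoint from $\Gamma(F,-\xi)$, then $V$ does not meet $F^{[-\xi]}$, and so $\psi_F([V])=0$. Thus $\psi_F$ vanishes on $R_{\Gamma^\circ(F,\xi)}$, and on the image of $\theta_{F',\xi}$ whenever $F'\ne F$ has level at least that of $F$. By Lemma \ref{lem:two}, $Z^{[\xi]}$ meets $F^{[-\xi]}$ exactly in $Z$, and transversally at a general point. Since $p'$ is an isomorphism over $C_{-\xi}(F)\supseteq Z$, we get $\psi_F([Z^{[\xi]}])=[Z]$. By \eqref{eq:theta}, $\psi_F\theta_{F,\xi}$ is the identity. So the matrix $(\psi_F\theta_{F',\xi})$ is unitriangular, and (M2) follows.

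For (M3), let $G$ be the component of $X^\rho$ containing $F$, and put $y_{F,\rho}=[G^{[\rho]}]$. This class has degree $|\Neg(\rho)|$, and it lies in $I(\ell_{F,\rho})$ by Lemma \ref{lem:closure}. Suppose that $\nz(\rho)\subseteq\Neg(\xi)$. Then $\rho$ acts trivially on the tangent spaces of $C_\xi(F)$ along $F$, so $C_\xi(F)\subseteq G$. By the description of limits in Section \ref{sec:cells}, the $(\xi-\infty\rho)$-limit of a point is the $\xi$-limit of its $(-\rho)$-limit. For a subvariety $Z\subseteq F$ it follows that $Z^{[\xi-\infty\rho]}=(Z^{[\xi]})^{[-\rho]}$. Lemma \ref{lem:two} yields
\[
[Z^{[\xi]}]=[Z^{[\xi-\infty\rho]}]\,y_{F,\rho}.
\]
By \eqref{eq:add} we have $R_{\Gamma^\circ(F,\xi-\infty\rho)}\,y_{F,\rho}\subseteq R_{\Gamma^\circ(F,\xi)}$. Together with \eqref{eq:theta} this proves (M3).
\end{proof}

\subsection{The equivariant cohomology of a Hamiltonian manifold}\label{sec:ham}
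Now let $X$ be a compact connected symplectic manifold of dimension $2(n+c)$. Let the compact torus $K$ with character lattice $M$ act effectively on $X$, with moment map $\Phi\colon X\to M_\R$. We take $\Lambda=\Q$, and we also allow $\Lambda=\Z$ if $H^*(X^K;\Z)$ is torsion-free. All cohomological degrees are divided by two.

We let $\cF$ be the set of components of $X^K$, with $f_F=\frac12\dim_\R F$ and $A_F=H^*(F;\Lambda)$. We let $\Omega_F$ be the family of normal weights, with signs chosen so that $\langle\Phi,\xi\rangle$ has index $2|\Neg_F(\xi)|$ along $F$. Finally, $R_\Gamma\subseteq H_K^*(X;\Lambda)$ is the ideal of classes which restrict to zero on all $F\notin\Gamma$.

\begin{prop}\label{prop:ham}
With these data, $R=H_K^*(X;\Lambda)$ is a Morse algebra of complexity $c$, and $R/S_+R=H^*(X;\Lambda)$.
\end{prop}
\begin{proof}
We recall the argument of Atiyah--Bott and Kirwan \cite{AB}, \cite{Kir}, see also \cite[Section 2]{TW1}. For any $\xi$, the function $\langle\Phi,\xi\rangle$ is an invariant Morse--Bott function. Let $\epsilon_{G,\xi}$ be the equivariant Euler class of the negative normal bundle of a critical component $G$. Suppose that none of these classes is a zero divisor. Then, as one crosses a critical level, the restriction between the equivariant cohomology rings of the sublevel sets is surjective. Its kernel restricts isomorphically onto $\bigoplus_G\epsilon_{G,\xi}H_K^*(G)$, where $G$ runs over the critical components at this level.

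For generic $\xi$, the class $\epsilon_{F,\xi}\in S\otimes A_F$ is the product of the weights in $\Neg(\xi)$ plus a nilpotent element. As $A_F$ is free over $\Lambda$, it is not a zero divisor. By induction on the level, restriction to the fixed points is injective, on $X$ and on its sublevel sets. This gives (M1). For $\alpha$ in a homogeneous basis of $A_F$, we can choose $\theta_{F,\xi}(\alpha)\in R_{\Gamma(F,\xi)}$ with restriction $\alpha\,\epsilon_{F,\xi}$ to $F$. We make one choice for each chamber and extend $S$-linearly. A class which vanishes on all fixed components below a given level restricts to a multiple of $\epsilon_{F,\xi}$ on each $F$ at this level. So (M2) follows by induction on the level.

Let $\rho$ be short at $F$. A critical component $G$ of $\langle\Phi,\rho\rangle$ is again a compact Hamiltonian $K$-manifold. Hence $H_K^*(G)$ injects into $H^*_K(G^K)$, and $\epsilon_{G,\rho}$ is not a zero divisor. Taking $G\supseteq F$, we find $y_{F,\rho}\in I(\ell_{F,\rho})$ with restriction $\epsilon_{G,\rho}$ to $G$. If $\nz(\rho)\subseteq\Neg(\xi)$, then by \eqref{eq:neg} the set $\Neg(\xi)$ is the disjoint union of $\Neg(\xi-\infty\rho)$ and $\Neg(\rho)$. Hence the two sides of (M3) have the same restriction to $F$. Both lie in $R_{\Gamma(F,\xi)}$ by \eqref{eq:add}, which proves (M3).

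By (M2), $R$ is a free $S$-module. The Gysin sequences for a basis of $M$ then give $R/S_+R=H^*(X;\Lambda)$.
\end{proof}

\section{Generators and relations}\label{sec:rel}

Let $R$ be a Morse algebra of complexity $c$. Our aim in this section is to present $R$ as an $S$-algebra.

\begin{Def}
Consider a family of homogeneous elements $g_i\in R$ with $0<\deg g_i\le c+1$, together with subsets $\Gamma_i\subseteq\cF$ such that $g_i\in R_{\Gamma_i}$. Let $P$ be the free graded-commutative $S$-algebra on variables $x_i$ of degree $\deg g_i$, and let $\varphi\colon P\to R$ send $x_i$ to $g_i$. The \emph{support} of a monomial $x_{i_1}\cdots x_{i_m}$ is $\Gamma_{i_1}\cap\dots\cap\Gamma_{i_m}$, and the support of $1$ is $\cF$. Let $P_\Gamma$ be the $S$-span of the monomials with support contained in $\Gamma$. By (M1) we have $\varphi(P_\Gamma)\subseteq R_\Gamma$. The family is \emph{adapted} if equality holds in degrees at most $c+1$, for all $\Gamma$.
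\end{Def}

\begin{theorem}\label{th:morse}
For an adapted family, $\varphi$ is surjective. Its kernel is generated by the monomials with empty support and by the elements of the kernel of degree at most $2c+1$.
\end{theorem}

We fix an adapted family. We start with three lemmas, of which the first two deal with the generators.

\begin{lemma}\label{lem:split}
Let $\xi$ be generic and let $\Gamma$ be $\xi$-upper. In degrees greater than $c$, the group $R_\Gamma$ is spanned by $S_+R_\Gamma$ and the products
\[
\theta_{F,\xi-\infty\rho}(\alpha)\,y_{F,\rho},
\]
where $F\in\Gamma$, $\alpha\in A_F$ is homogeneous, and $\rho$ is short at $F$ with $\nz(\rho)\subseteq\Neg(\xi)$.
\end{lemma}
\begin{proof}
By (M2), $R_\Gamma$ is spanned by $S_+R_\Gamma$ and the elements $\theta_{F,\xi}(\alpha)$ with $F\in\Gamma$ and $0\ne\alpha\in A_F$ homogeneous. If such an element has degree greater than $c$, then $|\Neg(\xi)|>c-f_F=e_F$. So there is a short $\rho$ with $\nz(\rho)\subseteq\Neg(\xi)$. By (M3), our element differs from a product as in the statement by an element of $R_{\Gamma^\circ(F,\xi)}$. We conclude by descending induction on $\langle\Phi(F),\xi\rangle$.
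\end{proof}

\begin{lemma}\label{lem:gen}
If $\Gamma$ is $\xi$-upper for some generic $\xi$, then $\varphi(P_\Gamma)=R_\Gamma$. In particular $\varphi$ is surjective, and $\varphi(P_{\{\ell\ge0\}})=I(\ell)$ for every affine function $\ell$.
\end{lemma}
\begin{proof}
We use induction on the degree, for all $\xi$ and $\Gamma$ at once. In degrees at most $c+1$ the claim holds by assumption. In a larger degree, both factors of a product in Lemma \ref{lem:split} have smaller degree than the product, since $1\le\deg y_{F,\rho}\le c+1$. They are therefore images of elements of $P_{\Gamma(F,\xi-\infty\rho)}$ and of $P_{\{\ell_{F,\rho}\ge0\}}$, respectively. By \eqref{eq:add}, the product of these elements lies in $P_{\Gamma(F,\xi)}\subseteq P_\Gamma$. The induction hypothesis also covers $S_+R_\Gamma$.
\end{proof}

The third lemma will be used to compare different factorizations of the same class.

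\begin{lemma}\label{lem:connected}
Let $F\in\cF$, put $e=e_F$, and let $\Omega\subseteq\Omega_F$ have at least $2e+2$ elements. On the set of short $\rho$ with $\nz(\rho)\subseteq\Omega$, consider the equivalence relation generated by
\[
\rho\sim\rho'\quad\text{if}\quad\Neg(\rho)\cap\nz(\rho')=\emptyset .
\]
Then all elements of this set are equivalent.
\end{lemma}
\begin{proof}
We first observe that
\begin{equation}\label{eq:star}
|\Neg(\rho)\cup\Neg(\rho')|\le e+1\quad\text{implies}\quad\rho\sim\rho'.
\end{equation}
Indeed, the complement of this union in $\Omega$ has at least $e+1$ elements. It contains $\nz(\sigma)$ for some short $\sigma$, and $\rho\sim\sigma\sim\rho'$.

In particular, for a subset $A\subseteq\Omega$ with $e+1$ elements, all short $\rho$ with $\nz(\rho)\subseteq A$ are equivalent, and there is at least one. Any two such subsets are joined by a chain in which one element is exchanged at a time. So it suffices to treat the case
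\[
\nz(\rho)\subseteq A,\quad\nz(\rho')\subseteq A',\quad A\setminus A'=\{a\},\quad A'\setminus A=\{a'\}.
\]
Then $A\cup A'$ has $e+2$ elements, and by \eqref{eq:star} we may assume that $a\in\Neg(\rho)$ and $a'\in\Neg(\rho')$. If $\Pos(\rho)\ne\emptyset$, then $-\rho$ is short and $a\notin\Neg(-\rho)\cup\Neg(\rho')$, so $\rho\sim-\rho\sim\rho'$. The same argument applies if $\Pos(\rho')\neq\emptyset$. If $\nz(\rho)$ and $\nz(\rho')$ are disjoint, then $\rho\sim\rho'$ by definition.

In the remaining case there is some $w\in\Neg(\rho)\cap\Neg(\rho')$. After multiplying $\rho$ and $\rho'$ by positive integers, we may assume that $\sigma=\rho-\rho'$ vanishes on $w$. Then $|\nz(\sigma)|\le e+1$, $a\in\Neg(\sigma)$ and $a'\in\Pos(\sigma)$. So both $\sigma$ and $-\sigma$ are short. We have
\[
\rho\sim\sigma\sim-\sigma\sim\rho'
\]
by \eqref{eq:star}, because the three unions in question miss $a'$, $w$ and $a$, respectively.
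\end{proof}

\subsection{A filtration on the space of products}
Let $J\subseteq\ker\varphi$ be the ideal generated by the elements named in Theorem \ref{th:morse}, and put $R'=P/J$. The surjection $R'\to R$ is bijective in degrees at most $2c+1$. We argue by induction. For the rest of the section we fix a degree
\[
k>2c+1
\]
and assume that $R'\to R$ is bijective in all degrees less than $k$.

Let $\cD$ be the part of degree $k$ of $R'/S_+R'$. For homogeneous $a,b\in R$ of positive degrees adding up to $k$, we denote by $a*b\in\cD$ the class of the product of their unique lifts to $R'$. This operation is $\Lambda$-bilinear and graded-commutative, and it vanishes if $a$ or $b$ lies in $S_+R$. If $a$ and $y$ have positive degree, then
\begin{equation}\label{eq:assoc}
a*(by)=(ab)*y ,
\end{equation}
where $b$ may have degree zero. Since $k>c+1$, a monomial of degree $k$ has at least two factors. Hence the elements $a*b$ span $\cD$.

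We fix a generic $\lambda\in N_\R$ and regard it as a linear function on $M_\R$.

\begin{Def}
For $t\in\R$, let $\cD_t\subseteq\cD$ be spanned by the elements $a*b$ with $a\in I(\ell_1)$ and $b\in I(\ell_2)$, where $\ell_1,\ell_2$ are affine functions such that $\ell_1+\ell_2=\lambda-t$. This filtration is decreasing in $t$. We put
\[
\cD_{>t}=\bigcup_{t'>t}\cD_{t'},\qquad\gr_t\cD=\cD_t/\cD_{>t}.
\]
\end{Def}

Since $\cF$ is finite, $\{\ell_1>0\}=\{\ell_1-\delta\ge0\}$ for small $\delta>0$. Therefore
\begin{equation}\label{eq:strict}
a*b\in\cD_{>t}\quad\text{if}\quad a\in R_{\{\ell_1>0\}},\ \ b\in I(\ell_2),\ \ \ell_1+\ell_2=\lambda-t.
\end{equation}
The next lemma is the only place where the monomials with empty support are used.

\begin{lemma}\label{lem:finite}
For every non-zero $z\in\cD$ there is a largest $t$ such that $z\in\cD_t$.
\end{lemma}
\begin{proof}
For $t\ll0$ we have $\cD_t=\cD$, as one sees by taking $\ell_2=0$. For $t\gg0$ the sets $\{\ell_1\ge0\}$ and $\{\ell_2\ge0\}$ are always disjoint. By Lemma \ref{lem:gen}, every generator $a*b$ of $\cD_t$ is then represented by an element of $P_\emptyset\subseteq J$. So $\cD_t=0$.

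Call a pair $(\Gamma_1,\Gamma_2)$ of subsets of $\cF$ \emph{admissible} for $t$ if there are affine functions with $\ell_1+\ell_2=\lambda-t$ and $\Gamma_i\subseteq\{\ell_i\ge0\}$. Then $\cD_t$ is spanned by the $a*b$ with $a\in R_{\Gamma_1}$, $b\in R_{\Gamma_2}$ and $(\Gamma_1,\Gamma_2)$ admissible. The set of $t$ for which a given pair is admissible is a projection of a polyhedron, and so it is closed. There are finitely many pairs. Hence for every $t$ we have $\cD_{t-\delta}=\cD_t$ for small $\delta>0$, and the lemma follows.
\end{proof}

We now show that $\gr_t\cD$ is spanned by products attached to a single element of $\cF$.

\begin{Def}
Let $F\in\cF$ and $t=\lambda(F)$. A \emph{local product at $F$} is the class in $\gr_t\cD$ of an element
\[
\theta_{F,\xi}(\alpha)*y,
\]
where $\xi$ is generic, $\alpha\in A_F$, and $y\in I(\ell_{F,\lambda-\xi})$ has integer degree between $1$ and $c+1$.
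\end{Def}

\begin{lemma}\label{lem:local}
The group $\gr_t\cD$ is spanned by the local products at the elements $F\in\cF$ with $\lambda(F)=t$.
\end{lemma}
\begin{proof}
Consider a generator $a*b$ of $\cD_t$, with $a\in I(\ell_1)$ and $b\in I(\ell_2)$. By symmetry we may assume that $\deg b\ge k/2>c$. Choose a generic $\zeta$ such that $\{\ell_2\ge0\}$ is $\zeta$-upper. By Lemma \ref{lem:split} we may assume that
\[
b=b'y,\qquad b'\in R_{\Gamma(F_1,\zeta-\infty\rho)},\qquad y=y_{F_1,\rho},
\]
where $\ell_2(F_1)\ge0$. Put $m=\ell_{F_1,\rho}$, so that $y\in I(m)$. An element $F$ of $\Gamma(F_1,\zeta-\infty\rho)$ satisfies $m(F)\le0$. If $m(F)=0$, then $F\in\Gamma(F_1,\zeta)$ and hence $\ell_2(F)\ge0$.

Choose $s>0$ so large that $\xi=\lambda-s\rho$ is generic and $\ell_2-sm$ is positive on $\{m<0\}$. Put
\[
\ell=\ell_1+\ell_2-sm=\lambda-t-sm .
\]
By (M1) and the above, $ab'\in R_\Gamma$, where
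\[
\Gamma=\{\ell>0\}\cup\{F : \ell(F)=m(F)=0\}.
\]
The linear part of $\ell$ is $\xi$, so $\Gamma$ is $\xi$-upper. By (M2) we can write
\[
ab'\equiv v+\sum_{\ell(F)=m(F)=0}\theta_{F,\xi}(\alpha_F)\mod S_+R,
\]
with $v\in R_{\{\ell>0\}}$ and $\alpha_F\in A_F$. By \eqref{eq:assoc} we have $a*b=(ab')*y$. Since $y\in I(sm)$, the term $v*y$ lies in $\cD_{>t}$ by \eqref{eq:strict}. For every $F$ in the sum we have $\lambda(F)=t$ and $sm=\ell_{F,\lambda-\xi}$. So the other terms are local products.
\end{proof}

\subsection{Exchanging factors}
Let $F\in\cF$, let $t=\lambda(F)$, and let $\rho$ be short at $F$. We denote by $B_{F,\rho}\subseteq\gr_t\cD$ the subgroup of the classes of the elements
\begin{equation}\label{eq:B}
\theta_{F,\lambda-\infty\rho}(\gamma)*y_{F,\rho},\qquad\gamma\in A_F,\quad\deg\gamma=k-|\Neg(\lambda)\cup\nz(\rho)|.
\end{equation}
By \eqref{eq:neg} these have total degree $k$. They are local products at $F$, with $\xi=\lambda-s\rho$ for large $s$. As $A_F$ vanishes in degrees above $f_F$, and $k-f_F>2c+1-f_F\ge2e_F+1$, we see that
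\begin{equation}\label{eq:big}
B_{F,\rho}\ne0\quad\text{implies}\quad|\Neg(\lambda)\cup\nz(\rho)|\ge2e_F+2 .
\end{equation}

\begin{lemma}\label{lem:exchange}
If $\rho$ is short at $F$ and $\nz(\rho)\subseteq\Neg(\xi)$, then every local product $\theta_{F,\xi}(\alpha)*y$ lies in $B_{F,\rho}$.
\end{lemma}
\begin{proof}
Put $u=\theta_{F,\xi-\infty\rho}(\alpha)$. By (M3) and \eqref{eq:strict}, our local product is the class of $(u\,y_{F,\rho})*y$. The elements $y$ and $y_{F,\rho}$ are central, so by \eqref{eq:assoc} this equals $(uy)*y_{F,\rho}$. By \eqref{eq:add} we have $uy\in R_{\Gamma(F,\lambda-s\rho)}$ for large $s$. Hence (M2) gives
\[
uy\equiv\theta_{F,\lambda-s\rho}(\gamma)+v\mod S_+R,
\]
with $\gamma\in A_F$ and $v\in R_{\Gamma^\circ(F,\lambda-s\rho)}$. Since $y_{F,\rho}\in I(\ell_{F,s\rho})$, we have $v*y_{F,\rho}\in\cD_{>t}$ by \eqref{eq:strict}. This proves the lemma.
\end{proof}

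By (M1), the natural map $\cD\to R/S_+R$ sends $\cD_{>t}$ into the image of $R_{\{\lambda>t\}}$. So it induces a map
\[
\kappa_t\colon\gr_t\cD\longrightarrow R/\bigl(S_+R+R_{\{\lambda>t\}}\bigr)\simeq\bigoplus_{\lambda(F)\le t}A_F,
\]
where the isomorphism is given by the maps $\theta_{F,\lambda}$.

\begin{prop}\label{prop:inj}
The map $\kappa_t$ is injective for all $t$.
\end{prop}
\begin{proof}
Let $F\in\cF$ with $\lambda(F)=t$, and put $e=e_F$. Call a short $\rho$ \emph{good} if $\nz(\rho)\subseteq\Neg(\lambda)$. By \eqref{eq:neg}, the set $\Neg(\lambda-\infty\rho)$ contains $\Neg(\lambda)\setminus\Neg(\rho)$. Applying Lemma \ref{lem:exchange} to the elements \eqref{eq:B}, we get for every short $\rho$
\begin{equation}\label{eq:incl}
B_{F,\rho}\subseteq B_{F,\rho'}\quad\text{if $\rho'$ is good and }\Neg(\rho)\cap\nz(\rho')=\emptyset .
\end{equation}

We claim that every non-zero local product $\theta_{F,\xi}(\alpha)*y$ lies in $B_{F,\rho'}$ for a good $\rho'$. We have
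\[
|\Neg(\xi)|=k-\deg y-\deg\alpha>(2c+1)-(c+1)-f_F=e .
\]
So there is a short $\rho$ with $\nz(\rho)\subseteq\Neg(\xi)$, and the local product lies in $B_{F,\rho}$ by Lemma \ref{lem:exchange}. By \eqref{eq:big}, the set $\Neg(\lambda)\setminus\nz(\rho)$ has at least $e+1$ elements. It contains $\nz(\rho')$ for some short $\rho'$, and \eqref{eq:incl} proves the claim. Applying \eqref{eq:big} to $\rho'$, we also see that all local products at $F$ vanish unless $|\Neg(\lambda)|\ge2e+2$.

Assume now that $|\Neg(\lambda)|\ge2e+2$, and let $\rho$ be good. By (M3), $\kappa_t$ sends the element \eqref{eq:B} to $\gamma\in A_F$. Hence $\kappa_t$ maps $B_{F,\rho}$ bijectively onto the part of degree $k-|\Neg(\lambda)|$ of $A_F$, which does not depend on $\rho$. For good $\rho$ and $\rho'$, the inclusion \eqref{eq:incl} is therefore an equality. By Lemma \ref{lem:connected} with $\Omega=\Neg(\lambda)$, the group $B_{F,\rho}$ is the same for all good $\rho$.

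We have shown that $\kappa_t$ maps the span of the local products at $F$ injectively into the summand $A_F$. The proposition now follows from Lemma \ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:morse}]
Surjectivity is part of Lemma \ref{lem:gen}. It remains to complete the induction step in degree $k$. Suppose that a non-zero $z\in\cD$ maps to zero in $R/S_+R$. For $t$ as in Lemma \ref{lem:finite}, the class of $z$ in $\gr_t\cD$ is non-zero and lies in the kernel of $\kappa_t$. This contradicts Proposition \ref{prop:inj}. So $\cD\to R/S_+R$ is injective.

Let $L$ be the kernel of $R'\to R$. We have just shown that its part of degree $k$ lies in $S_+R'$. By (M2), $R$ is isomorphic as an $S$-module to $S\otimes_\Lambda A$, where $A=\bigoplus_FA_F$. The Koszul resolution of $\Lambda$ over $S$ splits over $\Lambda$, so $\operatorname{Tor}_1^S(R,\Lambda)=0$. It follows that $L\cap S_+R'=S_+L$. This module vanishes in degree $k$, because $L$ vanishes in smaller degrees. Hence $R'\to R$ is bijective in degree $k$.
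\end{proof}

\section{The presentation of the Chow ring}\label{sec:main}

Let $X$ be a smooth T-variety of complexity $c$. As in Section \ref{sec:sub}, we assume that $X$ is projective or that the characteristic is zero. We can now prove our main result.

\begin{theorem}\label{th:chow}
The homomorphisms
\[
S[x_V : V\in\cV(X)]\longrightarrow A_T^*(X)\quad\text{and}\quad\Z[x_V : V\in\cV(X)]\longrightarrow A^*(X)
\]
given by $x_V\mapsto[V]$ are surjective. In both cases the kernel is generated by the Stanley--Reisner monomials and by the elements of the kernel of degree at most $2c+1$.
\end{theorem}
\begin{proof}
Surjectivity follows from Theorems \ref{th:brion} and \ref{th:factor}, and Stanley--Reisner monomials clearly map to zero. By Theorem \ref{th:brion}, the second homomorphism is the reduction of the first one modulo $S_+$. So we only consider the first one. We proceed in three steps.

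Suppose first that $X$ is projective. By Proposition \ref{prop:chow}, $A_T^*(X)$ is a Morse algebra of complexity $c$. By the definition of $R_\Gamma$, the classes $[V]$ for $V\in\cV(X)$, with the subsets $\Gamma_V$, form an adapted family. If $\Gamma_{V_1}\cap\dots\cap\Gamma_{V_m}=\emptyset$, then $V_1\cap\dots\cap V_m$ has no fixed point and so it is empty. The claim thus follows from Theorem \ref{th:morse}.

Suppose next that $X$ is an invariant open subset of a smooth projective T-variety $\overline X$. Consider the surjection
\[
\chi\colon S[x_V : V\in\cV(\overline X)]\longrightarrow S[x_V : V\in\cV(X)]
\]
which sends $x_V$ to $x_{V\cap X}$, or to zero if $V\cap X=\emptyset$. It is compatible with the restriction $A_T^*(\overline X)\to A_T^*(X)$, whose kernel is generated by the classes of the invariant subvarieties $Z\subseteq\overline X\setminus X$. By Theorem \ref{th:factor}, $[Z]$ is the image of a monomial $x_{V_1}\cdots x_{V_m}$ with $V_1\cap\dots\cap V_m=Z$. So the ideal of relations for $X$ is generated by the images under $\chi$ of these monomials and of the relations for $\overline X$ found in the first step. Each of these images is zero, a Stanley--Reisner monomial of $X$, or a relation of degree at most $2c+1$.

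In general, let $U\to X$ be as in Lemma \ref{lem:torsor}, and let $h_1,\dots,h_r$ be a basis of the character lattice of $H$. The second step, applied to $U$, shows that the kernel of
\[
S[h_1,\dots,h_r][x_V : V\in\cV(X)]\longrightarrow A^*_{T\times H}(U)=A_T^*(X)
\]
has generators of the required kind. Each $h_i$ has the same image as some element of degree one of $S[x_V : V\in\cV(X)]$. Substituting these elements for the $h_i$ gives a graded surjection onto $S[x_V : V\in\cV(X)]$. It maps the kernel onto the kernel and fixes the Stanley--Reisner monomials. This concludes the proof.
\end{proof}

\begin{cor}\label{cor:quot}
Assume that the characteristic is zero. Let $U$ be a smooth $\widehat T$-variety of complexity $c$, and let $H\subseteq\widehat T$ be a subtorus which acts properly, with a variety $X$ as geometric quotient. Consider $X$ with the action of $T=\widehat T/H$. Then $\Q[x_V : V\in\cV(X)]\to A^*(X)_\Q$ is surjective, and its kernel is generated by the Stanley--Reisner monomials and by relations of degree at most $2c+1$.
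\end{cor}
\begin{proof}
By \cite[Theorems 3 and 4]{EG}, both $A^*(X)_\Q$ and $A_*(X)_\Q$ are identified with $A^*_H(U)_\Q$. The class of a subvariety corresponds to a non-zero rational multiple of the class of its preimage. The ring $A_H^*(U)$ is the quotient of $A^*_{\widehat T}(U)$ by the characters of $T$, since the mixed space for $H$ is a principal $T$-bundle over the one for $\widehat T$. These are relations of degree one. By Theorem \ref{th:brion}, the image in $A^1(X)_\Q$ of any character of $\widehat T$ is a combination of invariant divisors. We apply Theorem \ref{th:chow} to $U$ and eliminate the characters as in the last step of its proof.
\end{proof}

\begin{rem}\label{rem:quot}
The corollary applies to T-varieties which are covered by open subsets of simplicial toric varieties. One takes for $U$ the relative spectrum of $\bigoplus_{a\in\Z^r}\mathcal O_X(\sum a_iD_i)$, where the invariant divisors $D_i$ generate all local class groups. The rational, $\Q$-factorial, contraction-free T-varieties of complexity one are of this kind. Some condition on the singularities is necessary. There are complete toric varieties with trivial Picard group, and their Chow cohomology vanishes in degree one but not in the top degree \cite{FS}.
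\end{rem}

We turn to the symplectic version, which we state with the usual cohomological degrees.

\begin{theorem}\label{th:ham}
Let $X$, $K$ and $\Lambda$ be as in Section \ref{sec:ham}. Then $H_K^*(X;\Lambda)$ is generated, as a graded-commutative algebra over $H^*(BK;\Lambda)$, by finitely many classes $g_i$ of degree at most $2c+2$, in such a way that the ideal of relations is generated by
\begin{enumerate}
\item relations of degree at most $4c+2$, and
\item the monomials $g_{i_1}\cdots g_{i_m}$ such that, on each component of $X^K$, some factor restricts to zero.
\end{enumerate}
The images of these generators and relations give a presentation of $H^*(X;\Lambda)$.
\end{theorem}
\begin{proof}
For every $\Gamma\subseteq\cF$, choose finitely many homogeneous elements which span $R_\Gamma$ in the cohomological degrees $1,\dots,2c+2$, and attach the subset $\Gamma$ to them. Since $X$ is connected, $R_\Gamma$ vanishes in degree zero unless $\Gamma=\cF$. So this family is adapted. The result follows from Proposition \ref{prop:ham} and Theorem \ref{th:morse}.
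\end{proof}

\section{Betti numbers and sharpness of the bounds}\label{sec:betti}

Let $X$ be a smooth complex projective T-variety of dimension $d$ and complexity $c$, with Betti numbers $b_j$. We put $p_j=b_j-b_{j-2}$ for $0\le j\le d$, and $p_j=0$ for $j>d$. In the toric case the numbers $p_{2j}$ form the $g$-vector of the moment polytope. Stanley \cite{Sta} bounded them by combining the hard Lefschetz theorem with generation by divisors. His argument now applies in any complexity.

\begin{cor}\label{cor:betti}
The following hold.
\begin{enumerate}
\item There is a coefficientwise inequality of power series
\[
\sum_{j\ge0}p_jt^j\ \le\ \prod_{i=1}^{c+1}\frac{(1+t^{2i-1})^{p_{2i-1}}}{(1-t^{2i})^{p_{2i}}}.
\]
\item If $p_j$ vanishes for $2c+2$ consecutive non-negative values of $j$, then it vanishes for all larger values.
\end{enumerate}
\end{cor}
\begin{proof}
The maximal compact subgroup of $T$ acts in a Hamiltonian way for a Fubini--Study form $\omega$. By the hard Lefschetz theorem, the $p_j$ are the dimensions of the graded pieces of $H^*(X;\Q)/(\omega)$. By Theorem \ref{th:ham}, this algebra is generated in degrees at most $2c+2$. Both statements follow.
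\end{proof}

Finally we compare our bounds with an example.

\begin{exa}\label{exa:quadric}
Let $c\ge1$ and consider the quadric
\[
Q=\{u_0v_0+\dots+u_{c+1}v_{c+1}=0\}\subseteq\PP^{2c+3}.
\]
The torus $\mathbb G_m^{c+2}/\{\pm1\}$ acts by scaling $u_i$ and $v_i$ with inverse factors. Since $\dim Q=2c+2$, the complexity is $c$. Let $h$ be the hyperplane class, and consider the invariant linear subspaces
\[
\Pi=\{u_0=u_1=\dots=u_{c+1}=0\},\qquad\Pi'=\{v_0=u_1=\dots=u_{c+1}=0\}.
\]
It is classical that $A^j(Q)=\Z h^j$ for $j\le c$, that $A^{c+1}(Q)=\Z[\Pi]\oplus\Z[\Pi']$, and that
\[
[\Pi]+[\Pi']=h^{c+1},\qquad h[\Pi]=h[\Pi'].
\]
So a generator of degree $c+1$ is needed. As Corollary \ref{cor:gen} predicts, it can be taken to be a smooth orbit closure. Products of $Q$ with toric varieties show that the bound $c+1$ is attained in every dimension $d\ge2c+2$.

Over $\Q$, the relations of degree at most $c+1$ define the polynomial ring in $h$ and $[\Pi]$. There is no Stanley--Reisner monomial of degree at most $c+2$. Indeed, in a monomial of such a degree, all factors but at most one map to positive multiples of powers of $h$, so the product is non-zero. Hence the relation
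\[
2h[\Pi]=h^{c+2}
\]
does not follow from Stanley--Reisner monomials and relations of smaller degree. For $c=1$ its degree is exactly $2c+1$.

The ring $A^*(Q)$ has a further relation in degree $2c+2$, which involves $[\Pi]^2$. This degree exceeds our bound, so by Theorem \ref{th:chow} the relation must be accounted for by an empty intersection. It is: the subspace $\Pi$ does not meet $\{v_0=\dots=v_{c+1}=0\}$.
\end{exa}

\end{document}
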